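\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Deciding Termination of Separated String Rewrite Rules by Outermost Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing open problem whether termination of a single string rewrite rule is decidable, and whether a non-terminating rule must admit a loop. We answer both questions positively for all rules $u\to v$ in which $u$ is unbordered and no border of $v$ is a prefix or a suffix of $u$. This includes every rule neither side of which overlaps itself. The alphabet, the lengths, and the number of overlaps between $u$ and $v$ are unrestricted.

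For these rules termination coincides with outermost termination, and we analyse the outermost strategy as a recursive procedure. Apart from an explicit looping case, the recursion is controlled either by a single counter or by a bounded part of its argument. The problem for arbitrary rules remains open.
\end{abstract}

\maketitle

\section{Introduction}

Much of automated termination analysis proceeds by transformation. Endrullis and Hendriks~\cite{EH10} translate outermost termination into termination of context-sensitive rewriting, and for left-linear systems their translation loses nothing. A transformation, however, exchanges one undecidable problem for another. It does not tell us for which systems an answer can be guaranteed.

The smallest instance of this question is one rule over unary symbols, that is, one string rewrite rule $u\to v$. An outermost step then contracts the leftmost occurrence of $u$. Is termination of such a rule decidable? The question is recorded under Problem~21 of the RTA list~\cite{RTA}, was posed again by Endrullis~\cite{End}, and is listed as open in a survey of 2026~\cite{Kfo26}. Problem~95 of the same list asks whether a single rule can be non-terminating without having a \emph{loop} $w\to^+xwy$.

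A \emph{border} of a word is a non-empty proper prefix that is also a suffix.

\begin{definition}
A rule $u\to v$ is \emph{separated} if $u$ has no border, and no border of $v$ is a prefix or a suffix of $u$.
\end{definition}

Every rule with two unbordered sides is separated. So is every rule with an unbordered left-hand side whose sides differ in their first letters and in their last letters. The contribution of this paper is the following theorem.

\begin{theorem}\label{thm:main}
Termination of separated rules is decidable. A separated rule terminates if and only if it is outermost terminating, and if and only if it has no loop.
\end{theorem}

To illustrate the method, consider the rules
\[
R_0:\ aabb\to bbbaaa \qquad\qquad R_1:\ aabb\to bbbaaaa .
\]
The first terminates and the second does not~\cite{ZG00}. To normalize $xv$ we append the letters of $v$ to $x$ one by one, and recurse whenever $aabb$ appears. There is a recursive call only if $x$ ends in $aa$ or $aab$, and we call these words \emph{heads}. A call with head $aa$ finishes by appending $ba\cdots a$. A call with head $aab$ recurses twice and finishes by appending $a\cdots a$. These final \emph{pieces} pile up, and later calls cut the pile into heads again. Under $R_1$ the pile can be cut indefinitely and the number of heads grows. Under $R_0$ two adjacent pieces $baaa$ block the cutting.

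In general there are many kinds of heads and pieces, and the procedure could in principle carry out a complicated computation. We show that it cannot. Only one kind of head can be created from nothing and still leave a usable piece. If its pieces give rise to no other such heads, the recursion depends on one counter (Section~\ref{sec:criteria}). If they do, then $u$ and $v$ are periodic in the manner of $R_0$ and $R_1$ (Sections~\ref{sec:period} and~\ref{sec:periodic}). One exceptional configuration is treated in Section~\ref{sec:exception}.

\subsection*{Related work.}
Termination is undecidable for one term rewrite rule~\cite{Dau92} and for three string rewrite rules~\cite{MS05}. Two string rewrite rules can be non-terminating without a loop~\cite{GZ99}.

The known decidable classes of single rules restrict the shape of a side, the letter counts, the overlaps, or the derivations.
\begin{itemize}
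\item Zantema and Geser~\cite{ZG00} treat $0^p1^q\to1^r0^s$. These rules are all separated.
\item S\'enizergues~\cite{Sen96} treats the left-hand sides $0^p1^q$. Kobayashi, Katsura and Shikishima-Tsuji~\cite{KKS01} treat further confluent rules of special shape.
\item Geser treats grid rules~\cite{Ges02}, and rules with one pair of overlaps~\cite{Ges03}.
\item McNaughton~\cite{McN95} treats rules that cannot delete a copy of $v$ completely. Moczyd\l{}owski and Geser~\cite{MG05} remove one of his three premises, using single-threaded derivations, in which successive steps overlap.
\end{itemize}
Theorem~\ref{thm:main} imposes none of these restrictions, although it does not contain all of these classes. Match-bounds~\cite{GHW04} give a sufficient criterion for termination. The survey~\cite{Kfo26} glosses `single-threaded' as leftmost rewriting. That is not the notion of~\cite{MG05}, and we know of no decision procedure for the leftmost strategy.

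Shikishima-Tsuji, Katsura and Kobayashi~\cite{SKK97} reduce termination of confluent rules to the case of an unbordered left-hand side. We settle that case except when $v$ has a border of the excluded kind.

Our stack procedure is the standard one for leftmost reduction~\cite{BO93}. Asking how much of $v$ can be deleted from either side is McNaughton's idea. Factorization into unbordered prefixes is classical~\cite{ES79}.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{BO93} for string rewriting. We write $x^{-1}y$ and $yx^{-1}$ for $y$ with the prefix, respectively suffix, $x$ removed. The following facts are used without comment.
\begin{itemize}
\item The shortest border of a word is unbordered and at most half as long as the word.
\item Distinct occurrences of an unbordered word do not overlap.
\item Commuting words are powers of one primitive word. A primitive word $T$ occurs in $T^n$ only at multiples of $|T|$.
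\item If two factors with period $q$ overlap in at least $q$ letters, their union has period $q$.
\end{itemize}

Let $c$ be unbordered, and let $X$ contain $c$ when read cyclically. The \emph{gaps} of $X$ are the words between consecutive occurrences of $c$ around the circle. Conjugate words have the same multiset of gaps.

\begin{lemma}\label{lem:rot}
Let $Yz$ and $Yz'$ be conjugate. If $Y$ contains $c$, and all cyclic occurrences of $c$ in $Yz$ lie within $Y$, then $z=z'$.
\end{lemma}
\begin{proof}
The two words have equally many gaps, and in each of them all gaps but one lie within $Y$. So the two remaining gaps are equal.
\end{proof}

Fix a separated rule $u\to v$. If $u$ is a factor of $v$, there is a loop. Otherwise, if $|v|\le|u|$, every step decreases the length or a lexicographic order. We therefore assume that $u$ is not a factor of $v$ and that $|v|>|u|$.

Let $\cA$ be the set of non-empty suffixes of $v$ that are prefixes of $u$. Let $\cB$ be the set of non-empty prefixes of $v$ that are suffixes of $u$. If $\cB$ is empty, the procedure of Section~\ref{sec:eval} never recurses, and the rule terminates by Lemma~\ref{lem:calls}. Reversing all words preserves separatedness, termination and loops, so the same holds if $\cA$ is empty. We assume that both sets are non-empty.

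Let $S$ be the longest common suffix of $u$ and $v$. Elements of $\cA$ are not suffixes of $u$, and elements of $\cB$ are not suffixes of $v$. So all of them are longer than $S$. A word is \emph{$u$-ending} if it shares its last $|S|+1$ letters with $u$, and \emph{$v$-ending} if it shares them with $v$. No word is both.

Let $\cP$ be the set of products of proper prefixes of $u$, and $\cS$ the set of products of proper suffixes of $u$. Then $\cP$ is closed under prefixes and $\cS$ under suffixes.

\begin{lemma}\label{lem:words}\leavevmode
\begin{enumerate}[\rm(i)]
\item Only the empty word lies in both $\cP$ and $\cS$. Hence an occurrence of a word from $\cS$ that begins no later than an occurrence of a word from $\cP$ does not end inside it.
\item Let $c$ be an unbordered suffix of $u$. An occurrence of $c$ that begins inside an occurrence of a word from $\cS$ also ends inside it.
\item If $d$ and $dz$ lie in $\cA$ and $z$ is non-empty, then $z$ is $v$-ending and $z\notin\cS$.
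\end{enumerate}
\end{lemma}
\begin{proof}
(i) A non-empty word in $\cS$ begins with a non-empty proper suffix $y$ of $u$. If the word is in $\cP$, then so is $y$. Then $y$ ends with a non-empty prefix of $u$, which is a border of $u$.

(ii) Otherwise a non-empty proper prefix of $c$ lies in $\cS$. It begins with a suffix of $u$ shorter than $c$, which is a border of $c$.

(iii) The shortest element of $\cA$ is unbordered and is a suffix of both $d$ and $dz$. So it is a suffix of $z$. Now use (i).
\end{proof}

Let $s$ be the longest prefix of $v$ in $\cS$, and $p$ the longest suffix of $v$ in $\cP$. By Lemma~\ref{lem:words}(i) they do not overlap, so
\[
v=s\,m\,p .
\]
The elements of $\cA$ are suffixes of $p$, and those of $\cB$ are prefixes of $s$.

\section{Comparing Chains}

Chains describe how a copy of $v$ can be consumed from the left.

\begin{definition}
A \emph{left part} is a non-empty proper prefix $x$ of $u$ such that one of $x$ and $p$ is a suffix of the other. Then $x^{-1}u$ is a \emph{chunk}. The chunk is \emph{simple} if $|x|\le|p|$, that is, if $x\in\cA$.

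A \emph{chain} is a sequence $y,\ ye_1,\ \dots,\ ye_1\cdots e_n$ of prefixes of $v$, with $n\ge0$, $y\in\cB$ and chunks $e_i$. Its members are its \emph{cuts}. They lie in $\cS$, so they are prefixes of $s$.

If $z$ is the last cut, then $z^{-1}v=gp$ is the \emph{piece} of the chain. The piece is \emph{live} if $xg$ is a proper prefix of $u$ for some left part $x$, and \emph{dead} otherwise.
\end{definition}

A \emph{weak chunk} is a non-empty proper suffix $e$ of $u$ such that $ue^{-1}$ is $v$-ending. Left parts are $v$-ending, so chunks are weak chunks. If $z$ is $u$-ending and $e$ is a weak chunk, then
\begin{equation}\label{eq:agree}
ze \text{ and } u \text{ have the common suffix } Se .
\end{equation}
In particular $ze$ is $u$-ending. Hence every cut is $u$-ending.

\begin{lemma}\label{lem:chain}\leavevmode
\begin{enumerate}[\rm(i)]
\item A chain is determined by its last cut.
\item If $d\in\cA$ and $de$ is a proper prefix of $u$, then $e$ is not a chunk.
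\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let two chains end in $z$, with last steps $e$ and $e'$, each a chunk or a first cut. Suppose $|e|<|e'|$. Then $e$ is a chunk, and $ze^{-1}$ is a cut and so $u$-ending. But $z$ is a suffix of $u$, or shares the suffix $Se'$ with $u$. So $ze^{-1}$ is $v$-ending like $ue^{-1}$, a contradiction. Hence $e=e'$, and we conclude by induction.

(ii) The left part of $e$ would be longer than $d$ and would end with $d$. Then $de$ would be a border of $u$.
\end{proof}

The next lemma limits the ways in which a chain can pass the first cut of another chain.

\begin{lemma}\label{lem:pass}
Let $u=\alpha\beta$ with $\beta\in\cB$. Let $\beta=e_0e_1\cdots e_n\omega$, where $e_0\in\cB$, the words $e_1,\dots,e_n$ are weak chunks, and $\omega$ is non-empty. If $x\omega$ is a prefix of $u$ and $x$ is $v$-ending, then $|x|\le|\alpha|$.
\end{lemma}
\begin{proof}
Take a counterexample with $\omega$ shortest, and then with $x$ longest. The word $\alpha^{-1}x$ is a non-empty prefix of $v$. It is longer than $S$, since otherwise it is a border of $v$ and a suffix of $u$. Put $u_i=\alpha e_0\cdots e_i$. These words are $u$-ending, so $x$ is none of them. In particular $|x|<|u_n|$.

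Let $i$ be least with $|u_i|>|x|$. The words $u_i$ and $u$ have the common suffix $e_0$ if $i=0$, and $Se_i$ otherwise. In $u_i$ this suffix covers the last $|S|+1$ letters of $x$. So $\rho=x^{-1}u_i$ is a weak chunk. If $\omega$ is a prefix of $\rho$, then $u\rho^{-1}$ is a longer choice for $x$, a contradiction.

Otherwise let $j$ be greatest with $|u_j|<|x\omega|$. Then $\omega=\rho e_{i+1}\cdots e_j\omega'$ with $\omega'$ non-empty, and
\[
\beta=e_0\cdots e_n\,\rho\,e_{i+1}\cdots e_j\,\omega'
\]
is a factorization of the same kind. If $j<n$, then $\omega'$ is a prefix of $e_{j+1}$, so it follows the $v$-ending prefix $ue_{j+1}^{-1}$ of $u$. If $j=n$, then $\omega'$ is a prefix of $\omega$, so it follows $x$. Both prefixes are longer than $\alpha$. This contradicts the choice of $\omega$.
\end{proof}

\section{Evaluating Outermost Derivations}\label{sec:eval}

\begin{definition}
Let $x$ be irreducible. The \emph{call} with \emph{argument} $x$ starts with $x$ as its stack and pushes the letters of $v$ one at a time. The top of the stack is its right end. Whenever the stack ends with $u$, this $u$ is removed, a \emph{nested call} is made on the remaining stack, and the output of the nested call becomes the stack. After the last letter of $v$ the call \emph{returns}, with the stack as its \emph{output} $V(x)$.
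\end{definition}

The call carries out the outermost derivation from $xv$.

\begin{lemma}\label{lem:calls}
The rule terminates if and only if it is outermost terminating, and if and only if all calls return. If the call on $x$ leads, at any depth, to a nested call whose argument ends with $x$, then there is a loop.
\end{lemma}
\begin{proof}
Distinct redexes are disjoint, so any two distinct steps from a word can be joined by one step each. Hence all maximal derivations from a word have the same length~\cite{New42}. The outermost derivation from a word is obtained by pushing its letters in the same way, which makes finitely many top-level calls. For the last claim, $xu\to xv\to^*x'uz$ with $x'$ ending in $x$.
\end{proof}

A \emph{head} is a word $uy^{-1}$ with $y\in\cB$. A call makes a nested call exactly when its argument ends with a head. Otherwise it is a \emph{leaf}. Two occurrences of $u$ cannot straddle the same boundary. Hence an argument ends with at most one head. For the same reason, after a nested call, a chunk is taken as soon as it is next in $v$ and the stack ends with its left part.

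By induction every output ends with $p$, and the points at which a call makes nested calls form a chain. Simple chunks are always taken. The last letters that a call pushes form the piece of its chain. The piece of a leaf is $v$, and we count it as dead.

When $u$ is removed, the part of it that was on the stack before the current first cut or chunk is a \emph{pop}. So a pop is a head or a left part. Whatever pops have taken from a piece that is still partly on the stack lies in $\cP$. Therefore \emph{a pop that begins in a piece begins in its final $p$}.

\begin{example}
For $R_0$ we have $s=bbb$, $p=aaa$, $\cA=\{a,aa\}$ and $\cB=\{b,bb\}$. The call on $aa$ has the single cut $bb$ and returns $v\cdot baaa$. The call on $aab$ has the cuts $b$ and $bbb$ and returns $bbba\cdot v\cdot aaa$.
\end{example}

A \emph{splitting} is a factorization $u=xy$ into a non-empty factor $x$ of $p$ and a non-empty factor $y$ of $s$.

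\begin{lemma}\label{lem:split}
If there is no splitting, the rule terminates.
\end{lemma}
\begin{proof}
During a call, count the unfinished calls together with the pieces that are still partly on the stack. Only a new nested call can increase this number, and only if its pop removes no piece completely. Such a pop lies in one piece, which gives a splitting, or it removes a letter of the original argument, which happens finitely often. So the nesting depth is bounded, and the call returns.
\end{proof}

In the rest of this section, and in Sections~\ref{sec:criteria}--\ref{sec:periodic}, we assume:
\begin{equation}\tag{L}
sm \text{ does not occur in } u, \text{ except possibly as a suffix.}
\end{equation}

An output has the form $x_0\,v\,\pi_n\cdots\pi_1$, where $x_0v$ is the output of a leaf and the $\pi_i$ are pieces. Removing $\pi_1$ leaves the output of the last nested call. By~(L) no pop reaches below the final $p$ of the leaf's piece.

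Write an argument as $x_0h_n\cdots h_1$ with heads $h_i$ and $n$ maximal. The successive first nested calls remove $h_1,\dots,h_n$ and arrive at a leaf, so $x_0$ is never touched. \emph{We identify an argument with its sequence of heads.}

The argument of a non-first nested call is found by popping a left part from an output and then popping heads. A pop \emph{crosses} the pieces strictly above the one in which it begins, up to and including the one in which the previous pop begins. For the left part we go up to the top piece. No piece is crossed twice. A pop that crosses no piece is a factor of $p$. A pop that crosses $g_0p,\dots,g_np$ has the form
\begin{equation}\label{eq:pop}
d\,g_0\,p\,g_1\,p\cdots g_n\,p' \qquad (d\in\cA,\ p'\text{ a prefix of }p).
\end{equation}
So only live pieces are crossed.

A \emph{birth} is a suffix $hd$ of $p$, with $h$ a head and $d\in\cA$.

\begin{lemma}\label{lem:birth}
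If there is no birth, the rule terminates.
\end{lemma}
\begin{proof}
If some head popped from an output crosses no piece, the topmost such head gives a birth. So every popped head crosses a piece. By induction on $k$, a call on $k$ heads has nested calls on fewer than $k$ heads, and returns at most $k$ pieces above the leaf's.
\end{proof}

\section{Two Criteria}\label{sec:criteria}

A condition on the rule is \emph{conclusive} if two things hold. Every non-terminating rule that satisfies it has a loop. And there is an algorithm that, given a rule satisfying it, halts exactly when the rule terminates. Running this algorithm alongside a search for loops decides termination.

In a call that does not return, the unfinished calls form an infinite \emph{branch}. Infinitely many steps of the branch are non-first nested calls, since a first nested call has one head fewer than its parent.

\subsection*{Bounded arguments.}
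A head is \emph{dead} if all chains starting with its first cut have dead pieces. The \emph{live part} of an argument consists of the heads above its topmost dead head. The live part of an output consists of the pieces above its topmost dead piece. By induction, the live part of $x$ determines that of $V(x)$. Hence $h$ and the live part of $x$ determine the non-first nested calls of the call on $xh$.

A call is \emph{of generation $t$} if the path from the initial call to it contains at least $t$ non-first nested calls. We use the same phrase for its argument and its output. An argument of generation $t+1$ is obtained by pops from an output of generation $t$.

\begin{lemma}\label{lem:bounded}
Suppose that the live parts of all arguments of generation $2$ have at most $K$ heads. Then the rule terminates if all calls on at most $K+1$ heads return, and it has a loop otherwise.
\end{lemma}
\begin{proof}
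On an infinite branch, consider the calls of generation $2$ that continue the branch by a non-first nested call. Each has an argument $xh$, where the live part $X$ of $x$ has at most $K$ heads. Some pair $(X,h)$ occurs twice. So the call on $Xh$ does not return, and it leads to an argument ending with $Xh$.
\end{proof}

\subsection*{One counter.}
\begin{definition}
Fix $y_0\in\cB$ with head $h_0$. Extend $y_0$ by simple chunks as long as possible, and let $\pi=gp$ be the resulting piece. A chain is \emph{pure} if all its left parts have the form $d\pi^n$ with $d\in\cA$.

A head other than $h_0$ is \emph{foreign} if its first cut starts a pure chain with a live piece. We call $y_0$ \emph{closed} if no foreign head is a factor of $p$, or has the form $d\pi^ngp'$ with $d\in\cA$ and $p'$ a prefix of $p$.
\end{definition}

A call with top head $h_0$ and a pure chain returns the piece $\pi$. Indeed, simple chunks are always taken. A further chunk would be a prefix of $g$ with a left part beginning with $dg$, which Lemma~\ref{lem:chain}(ii) forbids.

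\begin{proposition}\label{prop:closed}
The condition that some $y_0\in\cB$ is closed is conclusive.
\end{proposition}
\begin{proof}
Call a live piece other than $\pi$ \emph{foreign}. The \emph{weight} of an argument is its number of foreign heads. The weight of an output is the number of foreign pieces in its live part.

Since $y_0$ is closed, every foreign head popped from an output crosses a foreign piece. So passing from an output to the next argument does not increase the weight, and it decreases the weight if the left part crosses a foreign piece. A call returns a foreign piece only if its top head is foreign or one of its left parts crosses a foreign piece. By induction, neither the nested calls nor the output of a call have greater weight than its argument.

\smallskip\emph{Step 1: if all calls of weight $0$ return, then all calls return.}
Let $\kappa>0$, and assume that all calls of weight below $\kappa$ return. Let $z$ be an argument of weight $0$. Let $x$ be an argument of weight $\kappa$ whose heads above its topmost foreign head form a suffix of $z$. Every $x$ of weight $\kappa$ has such a $z$.

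We claim that the call on $x$ returns, and that either $V(x)$ has weight below $\kappa$, or the pieces above its topmost foreign piece are also the top pieces of $V(z)$. We use induction on the number of steps of the call on $z$.

Suppose that at some point of the call on $x$ a nested argument or a nested output has weight below $\kappa$. Then all remaining nested calls return, and $V(x)$ has weight below $\kappa$ or a foreign top piece. So the claim holds. This covers the case that the top head of $x$ is foreign.

Now suppose that the weight never drops. Then $x$ and $z$ have the same top head, and the induction hypothesis applies to their first nested calls. The next left part popped in the call on $x$ crosses only pieces $\pi$. So the call on $z$ takes the same chunk. In the resulting argument of weight $\kappa$, the topmost foreign head is the one that crosses the topmost foreign piece. The heads above it are therefore also popped in the call on $z$, and the induction hypothesis applies again.

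Continuing in this way, the call on $x$ returns with a pure chain. If its top head is $h_0$, both calls end with $\pi$ after the same cuts. Otherwise its piece is dead, and $V(x)$ has weight $0$. This proves the claim.

\smallskip\emph{Step 2: calls of weight $0$.}
All their chains are pure, and heads other than $h_0$ return dead pieces. So the live part of an output is $\pi^{f(n)}$, where $n$ is the number of copies of $h_0$ at the top of the argument and $f$ is a partial function.

Say that a head $h$ in an argument has \emph{type} $(h,n)$ if exactly $n$ copies of $h_0$ lie directly below it. The type of the top head determines the non-first nested calls. Draw an edge from a type to the types of all heads in the arguments of these nested calls.

An infinite branch gives an infinite path. This path contains $(h,n)$ and later $(h,n')$ with $n'\ge n$. The call on $h_0^nh$ then yields a loop.

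It remains to recognize termination. The heads popped from $p\pi^j$ are computed by a finite automaton reading from the right. Let $\lambda_d(j)$ be the number of copies of $h_0$ at the top after popping $d\in\cA$. Then $\lambda_d$ is non-decreasing and definable in Presburger arithmetic. If $\pi$ is dead, then $f=0$. Otherwise let $d_1,\dots,d_k$ be the left parts in the chain of $\pi$. Then
\begin{equation}\label{eq:rec}
f(0)=0,\qquad f(n+1)=1+(f\circ\lambda_{d_k}\circ\cdots\circ f\circ\lambda_{d_1}\circ f)(n).
\end{equation}

Suppose that the rule terminates. Then all arguments of $f$ on the right are at most $n$, as otherwise there is a loop. By induction $f$ is non-decreasing and $f(n+1)\le f(n)+1$. Also $f(n)$ determines $f(n+1)$, so $f$ is constant once it repeats a value. Hence $f(n)=\min(n,N)$ for some $N\in\mathbb N\cup\{\infty\}$.

The algorithm searches for an $N$ with two properties. First, $F(n)=\min(n,N)$ satisfies~\eqref{eq:rec}; if $\pi$ is dead we require $N=0$ instead. Second, the graph of types, computed with $F$ in place of $f$, has no infinite path. A terminating rule has such an $N$. Conversely, given such an $N$, induction on the well-founded graph shows that all calls of weight $0$ return with the values predicted by $F$. Here the heads of an argument are treated from the bottom up. Step~1 then gives termination.

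The first property is a Presburger sentence. For the second, the edge relation is Presburger definable. It is also monotone: if $(h,n)$ has an edge to $(h',n')$ and $l\ge n$, then $(h,l)$ has an edge to some $(h',l')$ with $l'\ge n'$. This is because further pieces $\pi$ at the bottom preserve all pops.

So an infinite path exists exactly when some non-empty path leads from $(h,n)$ to $(h,n')$ with $n'\ge n$. A shortest such path has at most $|\cB|$ edges. Indeed, an inner repetition of a head either is a shorter such path or can be cut out by monotonicity. Thus the second property is a Presburger sentence as well.
\end{proof}

\section{Forcing Periodicity}\label{sec:period}

In this section and the next we assume that there is a birth. Let $\beta$ be the longest element of $\cB$, and put $u=\alpha\beta$. The word $\alpha$ is a prefix of every head, so it is a factor of $p$ and $|\alpha|<|p|$. Let $c$ be the longest unbordered suffix of $\beta$. We also assume that
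\[
c \text{ is not a factor of } p .
\]
Hence $c$ does not occur in $\alpha$ or in any element of $\cA$. Put $\gamma=\beta^{-1}sm$. We take $y_0=\beta$, so $\pi=gp$ is obtained from $\beta$ by simple chunks.

\begin{lemma}\label{lem:other}
Consider a chain with a live piece whose first cut is not $\beta$. Let $y$ be its last cut shorter than $\beta$, and put $\beta=y\omega$. Then there are $\delta\in\cA$ and words $w,Q$ with
\[
\alpha=\delta w,\qquad u=\delta\omega Q,\qquad w\beta=wy\omega=\omega Q ,
\]
such that one of the following holds:
\begin{enumerate}[\rm(a)]
\item the next chunk is $\omega Q$, so that $\beta Q$ is a prefix of $s$;
\item $y$ is the last cut, and $\gamma$ is a proper prefix of $Q$.
\end{enumerate}
The words $\omega$ and $Q$ end with $c$, and no simple chunk is a proper prefix of $Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain}(i), $\beta$ is not a cut of the chain. So the next chunk, or else the word $\omega\gamma$, begins with $\omega$ and follows a left part $\delta$ in $u$. Lemma~\ref{lem:pass} gives $|\delta|\le|\alpha|<|p|$, so $\delta\in\cA$. This yields the equations and the two cases.

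By Lemma~\ref{lem:words}(ii), $\omega$ ends with $c$. The word $w\beta$ has period $|Q|$ and contains the unbordered word $c$. So $|c|\le|Q|$, and $Q$ ends with $c$.

A simple chunk contains all but at most one of the occurrences of $c$ in $u$. A proper prefix of $Q$ misses two of them, those at the ends of $\omega$ and of $Q$.
\end{proof}

\begin{lemma}\label{lem:locate}
Let $\delta\omega$ be a prefix of $u$, where $\delta\in\cA$ and $\omega$ is a suffix of $u$ that ends with $c$.
\begin{enumerate}[\rm(i)]
\item The word $\delta\omega$ is unbordered.
\item Let a word of the form~\eqref{eq:pop} be a prefix of $u$ at least as long as $\delta\omega$. Suppose that for each $i\ge1$ there is $d_i\in\cA$ such that $d_ig_i$ is a prefix of $u$. Then $\delta\omega=d\xi$ for a non-empty prefix $\xi$ of $g_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A shortest border is no longer than the longer of $\delta$ and $\omega$. If it is no longer than $\omega$, it is a border of $u$. Otherwise it is a prefix of $\delta$ that contains $c$.

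(ii) The word $\delta\omega$ does not end in $d$, in a copy of $p$, or in $p'$. For if $\omega$ begins inside such a factor, the factor would contain $c$, and otherwise Lemma~\ref{lem:words}(i) applies. So $\delta\omega$ ends with a non-empty prefix $\xi$ of some $g_i$. If $i\ge1$, then $d_i\xi$ is a border of $\delta\omega$.
\end{proof}

\begin{proposition}\label{prop:period}
Suppose that $\beta$ is not closed. Then $u=\delta T^r$ and $\alpha=\delta w$, where $\delta\in\cA$, $r\ge2$, the word $T$ is primitive and ends with $c$, and $w$ is a proper prefix of $T$. Moreover, for some $i$ with $1\le i<r$, the word $\delta T^iw$ is a foreign head of the form $d\pi^ngp'$.
\end{proposition}
\begin{proof}
Let $h$ be a foreign head that violates closedness. Apply Lemma~\ref{lem:other} to a pure chain that makes $h$ foreign. We have $|h|\ge|u|-|y|\ge|\delta\omega|$. So $h$ contains $c$ and is not a factor of $p$. Hence $h=d\pi^ngp'$.

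It suffices to prove that $Q=wy$. For then $\omega$ and $wy$ commute, so $\omega=T^i$ and $wy=T^{r-i}$ with $T$ primitive. The word $T$ ends with $c$, and $w$ does not contain $c$, so $|w|<|T|$. Finally $y$ is a suffix of $u$, so $y\in\cB$. By Lemma~\ref{lem:chain}(i) it is the first cut of the chain, and $h=\delta T^iw$.

In any case $Q$ and $wy$ are conjugate. Let $l\ge1$ be the number of occurrences of $c$ in $Q$. Since $Q$ ends with $c$, this is also the number of its cyclic occurrences.

\smallskip\emph{Case} (a). If a simple chunk follows $\beta$, it begins with $Q$ by Lemma~\ref{lem:other}. If not, then $g=\gamma$ begins with $Q$, and $dg$ is a prefix of $u$. Either way $d'Q$ is a prefix of $u$ for some $d'\in\cA$. We show that $d'=\delta$, which gives $Q=wy$.

Suppose $d'=\delta z$ with $z$ non-empty. Then $zQ$ is a prefix of $w\beta$, which has period $|Q|$. So $z$ is a suffix of a power of $Q$ and lies in $\cS$. This contradicts Lemma~\ref{lem:words}(iii).

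Suppose $\delta=d'z$ with $z$ non-empty. Then $z$ is $v$-ending and does not contain $c$. So $Q=zY$ and $wy=Yz'$ with $|z'|=|z|$. The word $z'$ is $u$-ending like $y$, so $z'\neq z$. By Lemma~\ref{lem:rot}, some occurrence of $c$ in $Q$ begins inside $z$.

Write $z=\Gamma c_1$, where $c=c_1c_2$ and $c_2$ is a non-empty prefix of $Y$. In $u$ this occurrence begins in $\delta$ and ends beyond $\alpha$, so no occurrence begins in $w$. All $l$ cyclic occurrences in $wy$ therefore lie in $y$, by Lemma~\ref{lem:words}(ii). Displaying all occurrences, we have
\[
wy=c_2U_1\,c\,U_2\,c\cdots U_l\,c\,\rho,\qquad Q=\Gamma\,c\,U_1\,c\cdots U_{l-1}\,c .
\]
The two multisets of gaps agree, and $\rho c_2U_1$ is longer than $U_1$. Hence $\Gamma=\rho c_2U_1$.

The first cut or chunk that contains the last $c$ of $y$ is a suffix of $u$, so it ends with that $c$. Thus $\rho$ is a product of chunks. As $d'\rho$ is a proper prefix of $u$, Lemma~\ref{lem:chain}(ii) shows that $\rho$ is empty. So $d'c_2$ is a prefix of $\delta$. Both $d'$ and $c_1$ are suffixes of $\delta$. If $d'$ ends with $c_1$, then $\delta$ contains $c$. Otherwise $d'c_2$ is a suffix of $c$, and so a border of $u$. Both are impossible.

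\smallskip\emph{Case} (b). No simple chunk is a prefix of $\gamma$. So $g=\gamma$, and $g$ is a prefix of $Q$.

Consider any prefix $d_1\pi^jgp_1$ of $u$ that is at least as long as $\delta\omega$, with $d_1\in\cA$ and $p_1$ a prefix of $p$. By Lemma~\ref{lem:locate}(ii), $\delta\omega=d_1\xi$ and $g=\xi\eta$ with $\xi$ non-empty. If $\delta=d_1z$ with $z$ non-empty, then $Q$ begins with $z\omega$. So $\omega$ follows the $v$-ending prefix $\delta\omega z$ of $u$, contrary to Lemma~\ref{lem:pass}. Hence
\begin{equation}\label{eq:z}
d_1=\delta z,\qquad \omega=z\xi,\qquad g=\xi\eta ,
\end{equation}
where $z$ may be empty. By the maximality of $p$, the word $g$ is not $\eta$ followed by a non-empty prefix of $p$. Since $g$ is longer than $\eta$, we obtain:
\begin{equation}\label{eq:long}
\text{if $\eta p_2$ is a prefix of $Q$ and $p_2$ is a prefix of $p$, then $|g|>|\eta p_2|$.}
\end{equation}

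\emph{The cut $y$ is the first cut.} Otherwise let $e$ be the chunk that ends at $y$. Its left part is longer than $\delta\omega$, so it contains $c$. By purity it equals $d_1\pi^jgp$. Apply~\eqref{eq:z} to this word. Then $Q$ begins with $\eta p$, so by~\eqref{eq:long} we have $g=\eta p\eta'$ with $|p\eta'|=|\xi|$. The prefix $\alpha ye^{-1}$ of $u$ has length
\[
|d_1\pi^jgp|-|\omega|=|d_1\pi^j\eta p|-|z| .
\]
Since $p$ ends with $\delta z$, this prefix ends with $\delta$ and is $v$-ending. But $ye^{-1}$ is a cut, a contradiction.

So $y\in\cB$, and $Q=w'y$ with $|w'|=|w|<|p|$. Now apply~\eqref{eq:z} to $h=d\pi^ngp'$. Since $h=\delta\omega w'$, we get $n=0$ and $w'=\eta p'$.

\emph{Suppose that $z$ is empty.} Then $\omega=\xi$ is a prefix of $Q$, so $w\beta$ begins with $\omega\omega$. The word $\beta$ has the border $y$, hence the period $|\omega|$. Also $|w|<|\omega|$, because $\delta\omega$ contains $c$ and $\alpha$ does not. So $w\beta$ has period $|\omega|$, and $Q=wy$.

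\emph{Suppose that $z$ is non-empty and $w\ne w'$.} We derive a contradiction. By Lemma~\ref{lem:rot}, not all cyclic occurrences of $c$ lie in $y$. As $\alpha$ does not contain $c$, exactly one occurrence begins in $w$, and it ends in $\beta$. Hence exactly one occurrence begins in $w'$. Displaying consecutive occurrences, write
\[
w\beta=Z\,c\,U_1\,c\cdots,\qquad Q=\Gamma_1\,c\cdots\Gamma_l\,c,\qquad Zc=wy_1 .
\]
Here $y_1\in\cB$, so $y_1$ is $u$-ending.

If $l=1$, then $U_1=\Gamma_1$, and $Z$ is a suffix of $\Gamma_1$. If $l\ge2$, then $y$ contains the last $l-1$ occurrences of $c$ in both $wy$ and $Q$. Comparing gaps gives $\{Z,U_1\}=\{\Gamma_1,\Gamma_2\}$. Since $wy\neq Q$, we have $\Gamma_1=U_1$ and $\Gamma_2=Z$. In both cases $\Gamma_1=U_1$.

Both $g=\xi\eta$ and $\eta$ are prefixes of $Q$, so $g$ is a prefix of a power of $\xi$. Let $\xi^j$ be the longest power of $\xi$ that is a prefix of $g$. It lies in $\cS$ and is longer than $\eta$. By Lemma~\ref{lem:words}(i) it is longer than $\eta p'=w'$. So the first $c$ of $Q$ begins inside $\xi^j$. By Lemma~\ref{lem:words}(ii) it lies within one copy of $\xi$, necessarily the first. Thus $w\beta$, which begins with $z\xi$, begins with $z\Gamma_1c$.

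The word $z$ does not contain $c$. If an occurrence of $c$ began in $z$, then $\Gamma_1$ would be longer than $U_1$. So $Z=z\Gamma_1$. For $l=1$ this is absurd. For $l\ge2$, the word $Q$ begins with $\Gamma_1cz$, which is $v$-ending. It also begins with $w'y_1$, which has the same length and is $u$-ending. This is the required contradiction.
\end{proof}

\section{Deciding the Periodic Case}\label{sec:periodic}

Assume that $\beta$ is not closed, and keep the notation of Proposition~\ref{prop:period}. Write $T=wT_1$. For $0\le i<r$, the word $y_i=T_1T^{r-1-i}$ lies in $\cB$ and has the head $h_i=\delta T^iw$. Thus $y_0=\beta$ and $h_0=\alpha$. We call $h_1,\dots,h_{r-1}$ the \emph{long} heads. Write $v=T_1T^{k-1}v'$, where $v'$ does not begin with $T$.

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}[\rm(i)]
\item We have $k>r$ and $r\nmid k$. Moreover $v'=g_*p$ and $w=g_*p_*$ for some word $g_*$ and some prefix $p_*$ of $p$.
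\item A call with top head $h_i$ takes the chunk $T^r$ as often as possible, and returns the piece $T^jv'$ with $j=(k+i)\bmod r$. All other heads are dead.
\item A long head $h_i$ popped from an output crosses exactly one piece, namely $T^iv'$. It begins with the final $\delta$ of the piece below, and ends after $T^ig_*p_*$. The head $\alpha$ crosses no piece other than $v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two observations.

(1) \emph{If $xT$ is a prefix of $u$ and $x$ is a left part, then $x=\delta$.} A longer $x$ would equal $\delta T^j$ with $j\ge1$, which is $u$-ending. A shorter $x$ would make $xT$ a border of $\delta T$, contrary to Lemma~\ref{lem:locate}(i).

(2) \emph{If $d\xi=\delta T^i$, where $d\in\cA$, $i\ge1$, and $\xi$ is a non-empty prefix of a power of $T$, then $d=\delta$.} If $d$ is longer than $\delta$, then $\delta\xi$ is a border of $\delta T^i$. If it is shorter, then $dT^i$ is one.

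Consider a cut followed in $v$ by $T^jv'$ with $j\ge1$. By Lemma~\ref{lem:chain}(ii) and~(1), the only chunk that can follow is $T^r$. If the chain ends here with a live piece, then by~(1) the word $T^jv'p^{-1}$ is a proper prefix of $T^r$.

By Proposition~\ref{prop:period}, both $y_0$ and some $y_i$ with $i\ge1$ start chains with live pieces. Since $k\not\equiv k+i\pmod r$, one of them ends with $j\ge1$. So $v'=g_*p$ with $g_*$ a proper prefix of $T$. By Lemma~\ref{lem:chain}(ii), no chunk follows a cut with $j=0$. This proves the first half of~(ii).

Suppose that a long head $h_i$ has the form~\eqref{eq:pop}, with all $g_t$ of the form $T^jg_*$, $j<r$. By Lemma~\ref{lem:locate}(ii) and~(2), $d=\delta$ and $g_0$ begins with $T^i$. As $w$ is shorter than both $T$ and $p$, we get $g_0=T^ig_*$, $n=0$ and $w=g_*p'$. Applied to the head of Proposition~\ref{prop:period}, this gives $k\bmod r\ge1$, and hence~(i).

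Next take any chain with a live piece and a first cut other than $\beta$. Let $y',\omega',\delta',Q'$ be as in Lemma~\ref{lem:other}. In $v$, the prefix $\beta$ is followed by $T$. We claim that $Q'$ begins with $T$. In case~(b) this is clear. In case~(a), the word $\beta Q'$ ends with $\beta$ and hence with $T$, so $|Q'|\ge|T|$ by primitivity.

It follows that $\delta'\omega'=\delta T^i$ for some $i$ with $1\le i<r$. If $\delta=\delta'z$ with $z$ non-empty, then $\omega'=zT^i$, so $z\in\cS$. If $\delta'=\delta z$ with $z$ non-empty, then $u$ ends with both $z\omega'$ and $y'\omega'$, so $z$ is not $v$-ending. Both contradict Lemma~\ref{lem:words}(iii). So $y'=y_i$, and the chain starts there by Lemma~\ref{lem:chain}(i). This completes~(ii).

Now (iii) follows from the computation above, because long heads contain $c$ and $\alpha$ does not.
\end{proof}

\begin{proposition}\label{prop:periodic}
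Under the assumptions of Section~\ref{sec:period}, the condition that $\beta$ is not closed is conclusive.
\end{proposition}
\begin{proof}
\emph{Case 1: $p=p_*\alpha^n\delta$ for some $n$.} Then $n\ge1$, as $|p|>|\alpha|$. Put $b=T_1w$. Then $uw=\alpha b^r$ and $vw=b^k\alpha^{n+1}$, so
\[
\alpha b^r\to b^k\alpha^{n+1}.
\]
By induction on $j$, the word $\alpha b^{jr}$ rewrites to a word beginning with $b^{jk}$. To see this, make one step, and apply the induction hypothesis to each new $\alpha$, from right to left. Hence
\[
\alpha b^{kr}\to b^k\alpha^{n+1}b^{(k-1)r}\to^* b^k\alpha^nb^{(k-1)k}\cdots .
\]
The last word contains $\alpha b^{kr}$, since $k>r$. This is a loop.

\smallskip\emph{Case 2: $p$ is not of this form.} Call the pieces $T^jv'$ with $j\ge1$ \emph{inner}. Calls with top head $\alpha$ return an inner piece, since $r\nmid k$. Lemma~\ref{lem:structure}(iii) has two consequences.

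(A) Suppose that two long heads popped from an output are separated only by $t\ge0$ copies of $\alpha$. Then $p\,(v')^j=p_*\alpha^t\delta$, where $j$ is the number of pieces between the two pieces that they cross. We have $j\ge1$ by the case assumption. So $|\alpha^t|\ge2|p|-|\alpha|>|\alpha|$, and $t\ge2$. In particular, the live part of an argument never crosses two adjacent inner pieces.

(B) Suppose that $\delta$ is popped from an output whose top piece is inner or dead. Then no head in the live part of the resulting argument crosses that piece. So this live part is a fixed power of $\alpha$, determined by $p$.

Let $x$ be an argument of generation $1$. We claim that $V(x)$ has two adjacent inner pieces among its top four, or has the same live part as the output of a call on at most four heads. This is clear if the live part of $x$ has at most four heads. Otherwise, by~(A), the top four heads include two adjacent copies of $\alpha$.

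If none of these four heads takes a chunk, then their pieces are the top four pieces of $V(x)$, and the claim holds. If one of them takes a chunk, we can choose it so that the head directly below it is $\alpha$ or dead. For a long head this holds by~(A), and for $\alpha$ we take the upper of the two adjacent copies. By~(B), deleting all heads below the chosen one does not change the live part of $V(x)$. This proves the claim.

Let $K_0$ bound the number of pieces in the outputs of those calls on at most four heads that return. An argument of generation $2$ lies in an output of generation $1$. Below its topmost, possibly truncated, piece there is again an output of generation $1$, or nothing that can be popped. By the claim and~(A), its live part has at most $K=(K_0+6)|v|$ heads.

Lemma~\ref{lem:bounded} now gives a loop for every non-terminating rule. The algorithm runs all calls on at most four heads, computes $K$, and runs all calls on at most $K+1$ heads.
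\end{proof}

\begin{example}
For $R_0$ and $R_1$ we have $\alpha=\delta=aa$, $T=b$, $r=2$ and $k=3$, and $w$ is empty. For $R_1$ we have $p=\alpha\delta$, so Case~1 gives a loop. For $R_0$ the word $p=aaa$ is not of the form $\alpha^n\delta$, so Case~2 applies.
\end{example}

\section{The Exceptional Case}\label{sec:exception}

We drop the assumptions of the previous two sections, and also~(L). Let $a$ be the longest unbordered prefix of $u$ that is a factor of $p$.

\begin{proposition}\label{prop:exception}
The condition that $a$ is not a factor of $s$, and that $mp$ occurs in $u$ other than as a prefix, is conclusive.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:split} we may assume that there is a splitting.

\smallskip\emph{The shape of $u$.}
Let $a$ occur $r$ times in $u$. The given occurrence of $mp$ misses the initial $a$, so $mp$ contains at most $r-1$ copies of $a$. For any splitting $u=xy$, the word $x$ contains at least $r-1$ copies. Hence $r\ge2$, and $x$, $p$ and $mp$ each contain exactly $r-1$ copies. The last $a$ of $u$ is $a_1a_2$, with $a_1$ a non-empty suffix of $x$ and $a_2$ a non-empty prefix of $y$. By Lemma~\ref{lem:words}(i), all copies of $a$ in $v$ lie in $p$.

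The occurrence of $mp$ contains the last $r-1$ copies of $a$ in $u$, so $x$ occurs in $u$ at the second copy. Let $W=aU$ be the prefix of $u$ before the second copy. Then $x=W^{r-1}a_1$, and $Wx$ is a prefix of $u$. So $y$ begins with $a_2Ua_1$. The word $W$ is primitive, since it contains $a$ only once.

\smallskip\emph{Condition {\rm(L)} holds.}
It suffices to show that $y$ occurs in $u$ only as a suffix. Suppose that it also occurs $\Delta>0$ letters earlier. If $\Delta\le|a_1|$, then the last $|y|+\Delta$ letters of $u$ have period $\Delta$. So has $a_1$, which is a factor of $y$. Then $a$ has period $\Delta$, which is impossible.

If $\Delta>|a_1|$, then the prefix $a_2Ua_1$ of the earlier occurrence lies in $Wx$. So $|W|$ divides $\Delta$. As $y$ contains no $a$, the whole occurrence lies in $Wx$. Then $u$ has period $|W|$, which is again impossible.

\smallskip\emph{The birth.}
By Lemma~\ref{lem:birth} we may assume that there is a birth. Let $\beta$ be longest in $\cB$, and $u=\alpha\beta$. Then $\alpha$ is a factor of $p$, and it is the only head that is. For suppose that $\alpha z=W^{r-1}a_1$ is another, with $z$ non-empty. Then $\beta$ has period $|z|$, contains $a_1$, and begins with $za_2$. Since $a_1$ ends with $z$, the word $a$ has period $|z|$, a contradiction. So
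\[
p=p_0\,\alpha\,\delta\quad\text{with }\delta\in\cA,\qquad\text{and } W\alpha\delta\text{ is a prefix of }u .
\]

No head is followed in $u$ by an element of $\cA$, as that element would be a border of $v$ and a prefix of $u$. It follows that no $d\in\cA$ contains $a$. Otherwise $\alpha\delta=W^jd$ for some $j$, and this word would be a prefix of $u$.

\smallskip\emph{The pops.}
Every pop contains at least $r-1$ copies of $a$. If a pop contains the $\alpha$ of a piece other than as a prefix, then this $\alpha$ begins at position $|W|$.

So there are no simple chunks, and every popped left part equals $W\alpha\delta$. It crosses one piece $gp$, with $W=dgp_0$ and $d\in\cA$. By Lemma~\ref{lem:words}(iii), at most one piece $\pi_q=g_qp$ and one word $d_q$ satisfy this equation.

We may assume that some call returns $\pi_q$, since otherwise no chunk is ever taken. The first call in a computation to return $\pi_q$ has taken no chunk. So, by Lemma~\ref{lem:chain}(i), $\pi_q$ always comes from a chain with a single cut $y_q\in\cB$. Let $h_q$ be the head of $y_q$.

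Suppose that some $d\in\cA$ has been taken from the end of a piece. The next head cannot cross this piece, as it would be followed in $u$ by $d$. So either $d=\delta$ and the next head is $\alpha$, or there is no next head. We may assume $d_q=\delta$, since otherwise all non-first nested calls are leaves. After this $\alpha$, the next head, if there is one, crosses the piece $gp$. It has one of the forms
\[
\text{(i)}\ \ d\,g\,p_0\ \ (d\in\cA),\qquad\qquad\text{(ii)}\ \ \delta\,\pi_q\,g\,p_0 .
\]
So in an argument of generation $1$, a head other than $\alpha$ was popped directly after an $\alpha$, and has $\alpha$ or nothing directly below it.

Call a piece \emph{late} if its last cut is at least as long as $\beta$. By Lemmas~\ref{lem:chain}(i) and~\ref{lem:pass}, the late pieces are exactly those returned by calls with top head $\alpha$. If $gp$ is late, then $|g|\le|g_q|$, so $|\delta gp_0|\le|W|<|\alpha|$. Hence a head of form~(i) that crosses a late piece has $d\ne\delta$, and it is the last head.

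In form~(ii) the piece $gp$ is late, by Lemma~\ref{lem:pass}. It is not $\pi_q$, since $W\alpha W$ contains more than $r$ copies of $a$.

\smallskip\emph{Arguments of generation $2$ contain no head of form {\rm(ii)}.}
If $y_q=\beta$, then no chunk follows $\beta$, by Lemma~\ref{lem:chain}(ii). So $\pi_q$ is the only late piece, and form~(ii) never occurs.

Let $y_q\neq\beta$. A call of generation $1$ can take a first chunk only if its top head lies directly above $h_q$, and then its top head is $\alpha$. If the chunk does not follow $\beta$ in $v$, there are no calls of generation $2$. If it does, then whenever a first nested call of such a call returns $\pi_q$, this piece is popped at once. Non-first nested calls have top head $\alpha$ or are leaves, so they do not return $\pi_q$. Thus $\pi_q$ does not occur below the top piece in an output of generation $1$, and form~(ii) is again excluded.

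\smallskip
Finally, a call of generation $1$ or its last nested call has top head $\alpha$ or is a leaf. So one of the top two pieces of every output of generation $1$ is late or is the leaf's. Arguments of generation $2$ therefore have at most four heads, and Lemma~\ref{lem:bounded} applies.
\end{proof}

\section{Combining the Cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Termination and outermost termination coincide by Lemma~\ref{lem:calls}. We show that every rule not already settled in Section~\ref{sec:prelim} satisfies, possibly after reversal, one of finitely many conclusive conditions. All case distinctions are decided by inspecting $u$ and $v$.

Let $c_s$ be the longest unbordered suffix of $u$ that is a factor of $s$. Let $a$ be the longest unbordered prefix of $u$ that is a factor of $p$. Removing shortest borders repeatedly shows that $p$ is a product of unbordered prefixes of $u$. By Lemma~\ref{lem:words}(i), an occurrence of $c_s$ in $p$ lies strictly inside one of these factors. So if $c_s$ is a factor of $p$, then $|c_s|<|a|$. Symmetrically, if $a$ is a factor of $s$, then $|a|<|c_s|$. Reversing the rule if necessary, we may assume that $c_s$ is not a factor of $p$.

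If (L) fails, the reversed rule satisfies the condition of Proposition~\ref{prop:exception}. So assume~(L). If there is no birth, the rule terminates by Lemma~\ref{lem:birth}. Otherwise define $\alpha$, $\beta$ and $c$ as in Section~\ref{sec:period}. If $c$ is not a factor of $p$, then Proposition~\ref{prop:closed} or Proposition~\ref{prop:periodic} applies, according to whether $\beta$ is closed.

Suppose that $c$ is a factor of $p$. Then $c_s\ne c$, so $c_s$ is longer than $\beta$. Since $c_s$ is unbordered and is not a factor of $\alpha$, it occurs in $u$ only as a suffix. Fix an occurrence of $c_s$ in $s$, and consider a chain with a live piece $gp$. By Lemma~\ref{lem:words}(ii), the occurrence lies within the first cut, within a chunk, or within $g$. It cannot lie within $g$, because the piece is live. So the chain has a cut at the end of this occurrence.

By Lemma~\ref{lem:chain}(i), all chains with live pieces therefore have the same first cut $y_0$. If there are no such chains, take any $y_0\in\cB$. There are no foreign heads, so $y_0$ is closed, and Proposition~\ref{prop:closed} applies.
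\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} falls short of the general one-rule problem in two respects.

The first is the condition on the borders of $v$. Without it, different chains can merge. For $abb\to bbab$, the cut $bb$ is a first cut, and it is also reached from the first cut $b$ by the chunk $b$. So Lemma~\ref{lem:chain}(i) fails, and outputs with the same piece can come from different heads. By the reduction in~\cite{SKK97}, removing this condition would decide termination of all confluent rules.

The second is that $u$ must be unbordered. If $u$ overlaps itself, redexes compete, and the argument that outermost termination implies termination is no longer available. The procedure of Section~\ref{sec:eval} still describes the outermost strategy, but Lemma~\ref{lem:words}(i) fails, and with it the decomposition $v=smp$.

Finally, our algorithm runs a search for loops alongside a test for termination, and we have derived no bound on its running time. It would be interesting to bound the length of a shortest loop in terms of $|u|$ and $|v|$.

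\end{document}
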